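\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,array,booktabs,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\slg}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
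\newtheorem{exm}[equation]{Example}

\title[Discrete Two-Generator Subgroups of $\pgl_2$ over Local Fields]{Wild Torsion and Discrete Two-Generator Subgroups of $\pgl_2$ over Non-Archimedean Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the discrete two-generator subgroups of $\pgl_2$ over non-archimedean local fields, in every characteristic and with no restriction on torsion. We also give a necessary and sufficient condition for a given pair of elements to generate a discrete group. The proof locates the finite groups that can be attached to the fixed tube of an element of order $p$, where $p$ is the residue characteristic, and to the fixed ball of a Klein four-group when $p=2$. These groups are then assembled into graphs of groups. This completes a classification of Conder and Schillewaert, which covers the field $\Q_p$ and groups without elements of order $p$.
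\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
One of the oldest questions about discrete groups asks when two M\"obius transformations generate a discrete group, and which groups they generate. For $\psl_2(\mathbb{R})$, the answer was obtained in a series of works that includes those of Knapp \cite{Kna}, Rosenberger \cite{Ros} and Gilman \cite{Gil}. For $\psl_2(\mathbb{C})$, J\o rgensen's inequality \cite{Jor} gives a necessary condition, but no comparable list is known.

The same question can be asked over a non-archimedean local field $K$, with residue characteristic $p$. Kapovich--Weidmann \cite{KW} studied two-generator groups acting on trees in general, and Conder \cite{Con} showed how to decide whether two elements of $\slg_2(K)$ generate a discrete free group. Conder--Schillewaert \cite{CS} then classified the discrete two-generator subgroups of $\psl_2(K)$ when $K=\Q_p$ or when the group has no element of order $p$; see also the account in \cite{Du1}.\footnote{An early version of \cite{CS} states a list that is also meant to cover $p>5$ and all fields of positive characteristic. Theorem \ref{thm:B} shows that this list is incomplete in positive characteristic.}

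Elements of order $p$ cause real difficulties. In characteristic zero, such an element fixes a tube around its axis, while its roots fix thinner tubes. Two generators may therefore have disjoint fixed subtrees although suitable powers of them generate a finite group. For $p=2$, this affects every element of even order. In characteristic $p$, an element of order $p$ fixes a whole horoball.

We remove all of these restrictions. The main tool comes from Du's determination of the lattices of minimal covolume in $\slg_2$ over dyadic fields \cite{Du2}: a quaternion group fixes a ball, and each of its finite supergroups can be attached only at certain points of that ball.

To state the results, let $D_n=C_n\rtimes C_2$ be the dihedral group of order $2n$, put $C_\infty=\Z$, and let
\[
\hC_n=C_n\times\Z,\qquad \hD_n=\hC_n\rtimes C_2\cong D_n*_{C_n}D_n,
\]
where $C_2$ acts by inversion. An edge group $C_j$ or $D_j$ is embedded in these groups so that $C_j\le C_n$, except that $C_2$ is generated by a reflection in a factor $D_n$ with $n$ odd. Three more families are needed for $p=2$.
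\begin{itemize}[leftmargin=*]
\item For odd $l,m,n$, the group $\Delta(l,m,n)$ is the amalgam of $D_{2l}$, $D_{2m}$ and $D_{2n}$ along a common subgroup $D_2$, whose three involutions lie in $C_{2l}$, $C_{2m}$ and $C_{2n}$, respectively.
\item Let $V_1,V_2$ be non-conjugate four-groups in $D_{4m}$. The group $\Sigma_m(P_1,P_2)$ is the amalgam of $D_{4m}$ with two groups $P_1,P_2$. Either $P_i=S_4$, attached along the subgroup $D_4\ge V_i$ so that $V_i$ is normal in $S_4$; or $P_i=D_{2l}$ with $l$ odd, attached along $V_i$ so that the involution of $C_{2l}$ is not central in $D_{4m}$. The choice $P_i=D_2$ attaches nothing. Enlarging the middle group $D_{4m}$ to $\hD_{4m}$ gives $\hS_m(P_1,P_2)$.
\item For even $n$ and odd $m$, let
\[
\Theta_{n,m}=\gen{g,h\mid g^{2m},\ (aa')^n,\ (gc)^2,\ (g'c)^2},
\]
where $g'=h^{-1}gh$, $a=g^m$, $a'=g'^m$ and $c=(aa')^{n/2}$.
\end{itemize}

\begin{mainthm}\label{thm:A}
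Let $K$ be a finite extension of $\Q_p$. An infinite discrete two-generator subgroup of $\pgl_2(K)$ is isomorphic to one of the following groups, where $m$ ranges over the positive integers unless otherwise stated.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
all $p$ & (0a) & $\hC_m$;\quad $C_n*C_m$ \ $(2\le n,m\le\infty)$\\
 & (0b) & $D_n*_{C_2}D_2$ \ ($n\ge3$ odd);\\
 & & $A_4*_{C_3}D_3$,\quad $S_4*_{C_4}D_4$,\quad $A_5*_{C_3}D_3$,\quad $A_5*_{C_5}D_5$\\
 & (0c) & $A_4*_{C_3}\hC_3$;\quad $\Theta_n=\gen{g,h\mid g^2,\ (gh^{-1}gh)^n}$ \ $(n\ge2)$\\
\midrule
$p=5$ & (5) & $A_5*_{D_5}D_{5m}$,\quad $A_5*_{D_5}\hD_{5m}$\\
\midrule
$p=3$ & (3a) & $A_4*_{C_3}C_{3m}$,\quad $A_4*_{C_3}\hC_{3m}$,\quad $A_4*_{C_3}D_{3m}$\\
 & (3b) & $S_4*_{D_3}D_{3m}$,\quad $A_5*_{D_3}D_{3m}$,\quad $A_5*_{D_3}\hD_{3m}$\\
\midrule
$p=2$ & (2a) & $D_n*_{C_2}C_{2m}$,\quad $D_n*_{C_2}\hC_{2m}$,\quad $D_n*_{C_2}D_{2m}$ \ ($n\ge3$ odd)\\
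 & (2b) & $\Delta(l,m,n)$ \ ($l,m,n$ odd)\\
 & (2c) & $A_4*_{D_2}D_{2m}$,\quad $A_5*_{D_2}D_{2m}$ \ ($m$ odd)\\
 & (2d) & $A_5*_{A_4}A_5$,\quad $A_5*_{A_4}S_4*_{D_4}D_{4m}$\\
 & (2e) & $\Sigma_m(P_1,P_2)$\\
 & (2f) & $\hS_m(S_4,D_2)$,\quad $\hS_m(S_4,S_4)$\\
 & (2g) & $\Theta_{n,m}$ \ ($n$ even, $m$ odd)\\
\bottomrule
\end{tabular}
\end{center}
Conversely, each group listed for $p$ is isomorphic to a discrete two-generator subgroup of $\psl_2(K')$ for some finite extension $K'/K$.
\end{mainthm}

A few small parameter values give finite groups or repeat other entries.

\begin{mainthm}\label{thm:B}
Let $K$ be a local field of characteristic $p$, and let $q$ range over the powers of $p$. An infinite discrete two-generator subgroup of $\pgl_2(K)$ is isomorphic to one of the following:
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item a group in {\upshape(0a)--(0c)} with no element of order $p$, or $C_p*C_m$, where $m\in\{p,\infty\}$ or $m\ge2$ is prime to $p$;
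\item $(\F_q\rtimes C_n)*_{C_n}D_n$, where $n\ge2$ and the subgroup $C_n\le\F_q^\times$ generates the field $\F_q$;
\item $\pgl_2(\F_q)*_{C_{q+1}}D_{q+1}$ with $q\ge3$, or $\psl_2(\F_q)*_{C_{(q+1)/2}}D_{(q+1)/2}$ with $q\ge5$ odd;
\item $H*_{\F_q\rtimes C}((\F_q\oplus\F_q)\rtimes C)$, where $q$ is odd, $\F_q\rtimes C$ is the stabilizer of $\infty$ in $H$, and either $H=\pgl_2(\F_q)$ with $q\ne3$, or $H=\psl_2(\F_q)$ with $q\ne9$;
\item for $p=2$, the group $D_n*_{C_2}D_2$ with $n\ge3$ odd; for $p=3$, one of $A_4*_{C_3}D_3$, $A_5*_{C_5}D_5$ and $A_5*_{D_3}((\F_3\oplus\F_3)\rtimes\{\pm1\})$.
\end{enumerate}
Conversely, each of these is isomorphic to a discrete two-generator subgroup of $\psl_2(K')$ for some finite extension $K'/K$.
\end{mainthm}

For a fixed field and a given pair of generators, Theorem \ref{thm:C} below says exactly when the group is discrete, and its proof identifies the group. One case is particularly simple. For $g$ of finite order $n$, put $g^\flat=g^{n/p}$ if $p\mid n$, and $g^\flat=g$ otherwise.

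\begin{cor}\label{cor:roots}
Two elements $g,h\in\pgl_2(K)$ of finite order generate a discrete group if and only if $g^\flat$ and $h^\flat$ do.
\end{cor}

Many individual groups in these lists are known. The rows (0a)--(0c) consist of groups of the kind found in \cite{CS}. Most of the remaining entries without a hat in Theorem \ref{thm:A} occur among the $p$-adic triangle groups of Kato \cite{Kat1,Kat2}, whose work builds on that of Herrlich \cite{Her}. Radin--Sadun \cite{RS} computed the abstract structure of the subgroups of $\mathrm{SO}(3)$ generated by two rotations of finite order whose axes meet at a rational multiple of $\pi$; see also Serre \cite{Ser2}. Their groups correspond to the pairs of elements of even order in Proposition \ref{prop:II} when $p=2$. Amalgams like those of Theorem \ref{thm:B} appear in the theory of Mumford curves \cite{CKK,VP}. Our contribution is to determine exactly which discrete groups have two generators, and which pairs generate discrete groups.

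Section \ref{sec:prelim} reduces the problem to three types of generating pairs and states the discreteness criterion. Section \ref{sec:fixed} describes the fixed subtrees of the relevant finite groups, and Section \ref{sec:construction} uses them to construct discrete amalgams. In Section \ref{sec:proof} we show that every pair satisfying the criterion leads to one of these constructions. Propositions \ref{prop:II} and \ref{prop:III} treat characteristic zero, and Propositions \ref{prop:semisimple} and \ref{prop:unipotent} treat characteristic $p$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Basic Facts}
Let $k$ be an algebraic closure of $K$, with valuation $v$. In characteristic zero we normalize $v(p)=1$. We write the elements of $G=\pgl_2(k)=\psl_2(k)$ as M\"obius transformations in $z$. A finitely generated subgroup of $G$ lies in $\psl_2(K')$ for some finite extension $K'/K$, and we use the word \emph{discrete} only for such subgroups.

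Let $T$ be the union of the Bruhat--Tits trees of all finite extensions of $K$, with lengths measured by $v$. It is an $\mathbb{R}$-tree on which $G$ acts by isometries. Its points are the pairs $(z,s)\in k\times\mathbb{R}$, where $(z,s)=(z',s)$ if $v(z-z')\ge s$, and the points of $\PP(k)$ are ends of $T$. Point stabilizers in $\pgl_2(K')$ are compact and open. Hence a finitely generated group $H$ is discrete if and only if the stabilizer $H_y$ is finite for one, or equivalently every, point $y\in T$.

We write $T_H$ for the fixed subtree of a group or element $H$. An element $g$ is \emph{elliptic} if $T_g\neq\varnothing$, and otherwise \emph{hyperbolic}; its translation length is $\ell(g)$. A \emph{branch} at $y$ is a component of $T\setminus\{y\}$. A finite group always fixes a point. If it preserves a branch at $y$, then it fixes a nondegenerate segment issuing from $y$ into that branch.

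A \emph{line} is a geodesic $L$ joining two points of $\PP(k)$, and $N(L)$ is its stabilizer in $G$. An element of finite order fixing both ends of $L$ is a \emph{rotation} about $L$. We write $R_n(L)$ for the group of rotations of order dividing $n$, and $L_g$ for the axis of a rotation $g\ne1$. An element exchanging the ends of $L$ is a \emph{reversal}; it is an involution and fixes exactly one point of $L$. For a discrete group $M\le N(L)$, let $M^0$ be the subgroup fixing both ends, and let $\nu(M)$ be the number of rotations about $L$ in $M$. With $n=\nu(M)$, the group $M$ is isomorphic to $C_n$, $\hC_n$, $D_n$ or $\hD_n$.

The map $\zeta z$ fixes $(z,s)$ if and only if $v(\zeta-1)+v(z)\ge s$. Thus, for a rotation $g$ of order $n>1$ (cf.\ \cite[Section 4]{LW}),
\begin{equation}\label{eq:tube}
T_g=\{y: d(y,L_g)\le\rho(n)\},\qquad
\rho(n)=\begin{cases}\frac{1}{p^{j-1}(p-1)},& n=p^j,\\ 0,&\text{otherwise}.\end{cases}
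\end{equation}
In characteristic zero, every element of finite order is a rotation. In characteristic $p$, rotations have order prime to $p$, and the other elements of finite order are \emph{unipotent}: they are conjugate to $z+1$, which fixes the horoball $\{(z,s):s\le0\}$. In all cases, $T_{g^i}\subseteq T_{g^\flat}$ whenever $g^i\ne1$.

\begin{thm}[Klein, Dickson; see \cite{Fab}]\label{thm:finite}
A finite subgroup of $G$ whose order is nonzero in $k$ is cyclic, dihedral, or \emph{polyhedral}, that is, isomorphic to $A_4$, $S_4$ or $A_5$. Any other finite subgroup fixes a point of $\PP(k)$, or is conjugate to $\psl_2(\F_q)$ or $\pgl_2(\F_q)$, or is isomorphic to $D_n$ with $n$ odd $(p=2)$ or to $A_5$ $(p=3)$. All these types occur.
\end{thm}

\subsection{Reduced Pairs and a Discreteness Criterion}
A pair $(g,h)$ is \emph{reducible} if $g$ and $h$ have a common fixed point in $\PP(k)$.

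\begin{lem}\label{lem:reducible}
A reducible pair generates a discrete group $\Gamma$ if and only if $\Gamma$ is finite, or fixes both ends of a line and has finitely many elliptic elements. If such a group is infinite, then it is isomorphic to some $\hC_m$.
\end{lem}
\begin{proof}
Sufficiency is clear. Suppose that $\Gamma$ is discrete and fixes $\infty$. If both generators are elliptic, they fix $(0,s)$ for $s\ll0$, so $\Gamma$ is finite. Otherwise $\Gamma$ contains a hyperbolic element. It then contains no nontrivial translation, since the conjugates of one would accumulate at the identity. So $\Gamma$ is abelian and fixes both ends of the axis of that hyperbolic element.
\end{proof}

We call $(g,h)$ \emph{reduced} if it has one of the following types:
\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item $g$ and $h$ are hyperbolic, and their axes share no segment of length $\min(\ell(g),\ell(h))$;
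\item $g$ and $h$ are elliptic;
\item $g$ is elliptic, and $g^ih$ is hyperbolic for every $i\in\Z$.
\end{enumerate}

\begin{lem}[cf.\ \cite{Con}, {\cite[Section 2]{CS}}]\label{lem:reduce}
Every pair is Nielsen equivalent to a reduced pair. A pair of type {\upshape(I)} generates a discrete free group of rank two.
\end{lem}
\begin{proof}
Suppose that $0<\ell(g)\le\ell(h)$ and that the axes share a segment of length $\ell(g)$. After possibly inverting $g$, this segment is $[y,gy]$ and $h$ translates along it in the same direction as $g$. Then $\ell(g^{-1}h)\le d(gy,hy)=\ell(h)-\ell(g)$, and we replace $h$ by $g^{-1}h$. Translation lengths in $\pgl_2(K')$ form a discrete set, so the process ends with type (I) or with an elliptic generator, say $g$. In the second case, either some $(g,g^ih)$ has type (II), or $(g,h)$ has type (III). The last assertion is the usual ping-pong lemma for two hyperbolic isometries; see \cite{Con}.
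\end{proof}

For type (III) we use a device from Kleinian groups, due to J\o rgensen \cite{Jor}, which writes the generators as products of involutions. Call $(g,r,t)$ an \emph{admissible triple} if $g\ne1$ has finite order, $r$ and $t$ are involutions, and:
\begin{itemize}[leftmargin=*]
\item $rgr=g^{-1}$ and $r\notin\gen g$;
\item $T_{g^ir}\cap T_t=\varnothing$ for every $i$;
\item $t$ does not preserve the set of fixed points of $g$ in $\PP(k)$.
\end{itemize}
If $g$ is a rotation, the first condition forces $r$ to be a reversal of $L_g$. Indeed, $r$ would otherwise be a rotation about $L_g$, so that $g=g^{-1}$ and $g=r$.

\begin{lem}\label{lem:triple}
Let $(g,h)$ be an irreducible pair of type {\upshape(III)}, with $g$ of finite order. Let $\tilde g,\tilde h\in\slg_2(k)$ be lifts. Then $X=\tilde g\tilde h-\tilde h\tilde g$ defines an element $r\in G$, and $(g,r,t)$ is admissible for $t=rh$.
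\end{lem}
\begin{proof}
We have $\det X=2-\tr(\tilde g\tilde h\tilde g^{-1}\tilde h^{-1})$, which is nonzero by irreducibility. The matrices $X$, $X\tilde g$ and $X\tilde h$ have trace zero, so their squares are scalar. Thus $r^2=t^2=1$ and $rgr=g^{-1}$. In the hyperbolic product $g^ih=(g^ir)t$, both factors have order at most two. Hence both are nontrivial, and they have no common fixed point. This gives the first two conditions.

If $g$ is unipotent, then $r$ fixes its fixed point, so $t$ does not. If $g$ is a rotation, then $t$ is not a rotation about $L_g$, because $r$ fixes a point of $L_g$. Nor is $t$ a reversal of $L_g$, because $h=rt$ would then fix both ends of $L_g$.
\end{proof}

For an admissible triple we always write
\[
h=rt,\qquad \Gamma=\gen{g,h},\qquad \tG=\gen{g,r,t},\qquad D=\gen{g,r},\qquad F=\gen{g^\flat,t}.
\]
If $g$ is a rotation, we let $x$ be the point of $L_g$ fixed by $r$, and put $E=\gen{D,F_x}$.

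\begin{mainthm}\label{thm:C}
Let $K$ be any non-archimedean local field, and let $(g,h)$ be an irreducible reduced pair in $\pgl_2(K)$. Then $\gen{g,h}$ is discrete if and only if one of the following holds.
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=*]
\item The pair has type {\upshape(I)}.
\item The pair has type {\upshape(II)}, both generators have finite order, and either $T_{g^\flat}\cap T_{h^\flat}=\varnothing$ or $\gen{g^\flat,h^\flat}$ is finite.
\item The pair has type {\upshape(III)}, $g$ has finite order, and the triple of Lemma \ref{lem:triple} satisfies one of the following: $T_{g^\flat}\cap T_t=\varnothing$; or $g$ is unipotent and $F$ is finite; or $g$ is a rotation and both $F$ and $E$ are finite.
\end{enumerate}
\end{mainthm}

Since $r$ inverts both $g$ and $h$, the group $\Gamma$ has index at most two in $\tG$. In particular, one is discrete if and only if the other is. A \emph{sign} is a homomorphism $\eps\colon\tG\to\{\pm1\}$ with $\eps(g)=1$ and $\eps(r)=\eps(t)=-1$. If a sign exists, then $\Gamma=\ker\eps$; otherwise $\Gamma=\tG$.

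When $\tG$ is given by a tree of groups, Bass--Serre theory \cite{Ser1} gives a graph of groups for $\ker\eps$. Each vertex or edge group on which $\eps$ is nontrivial is replaced by its intersection with the kernel, and every other vertex or edge is doubled. In particular, if $\tG=H*_{\gen g}D$ with $t\in H$ and a sign exists, then $\Gamma$ is the HNN extension
\begin{equation}\label{eq:HNN}
\Gamma=\gen{H\cap\ker\eps,\ h\mid h^{-1}gh=tg^{-1}t}.
\end{equation}

The next lemma provides examples.

\begin{lem}\label{lem:distant}
Let $g\ne1$ be a rotation and $t$ an involution that does not preserve $L_g$, and suppose that $F=\gen{g^\flat,t}$ is finite. Let $\xi$ be an end of $L_g$ not fixed by $t$. If $r$ is a reversal of $L_g$ whose fixed point $x$ is far enough towards $\xi$, then $(g,r,t)$ is admissible and $F_x$ is the stabilizer of $\xi$ in $F$.
\end{lem}
\begin{proof}
If an elliptic element does not fix $\xi$, then the projection of its fixed subtree to $L_g$ misses some ray towards $\xi$. Take $x$ in such a ray for every element of $F$ that moves $\xi$. Each $T_{g^ir}$ projects to the single point $x$, and is therefore disjoint from $T_t$.
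\end{proof}

We call such an $r$ \emph{distant}. In characteristic zero, the stabilizer of $\xi$ in $F$ consists of rotations about $L_g$, so $E$ is finite whenever $r$ is distant.

\section{Fixed Subtrees of Finite Subgroups}\label{sec:fixed}
In this section $K$ has characteristic zero. Every four-group $V<G$ is conjugate to $\{\pm z,\pm1/z\}$, and its normalizer $W(V)$ is isomorphic to $S_4$. The axes of the three involutions of $V$ are called the \emph{axes of $V$}, and $W(V)$ permutes them transitively. A rotation of order four about one axis lies in $W(V)$ and exchanges the other two. Two such rotations about different axes generate $W(V)$.

If $p$ is odd, then $V$ fixes only one point, since one involution fixes just its axis and another reverses that axis. For $p=2$ we have the following projective form of Du's description of quaternion fixed balls. We include the proof, which is short over an algebraically closed field.

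\begin{lem}[cf.\ {\cite[Section 4]{Du2}}]\label{lem:ball}
Let $p=2$, let $V$ be a four-group, and put $W=W(V)$.
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=*]
\item $T_V$ is a ball of radius $\frac12$, whose center $y$ we call the \emph{center} of $V$. The axes of $V$ lie in three different branches at $y$, each at distance $\frac12$ from $y$. Moreover, $T_W=\{y\}$.
\item The subgroup $A_4<W$ fixes exactly a diameter $I$ of $T_V$, and $I$ avoids these three branches.
\item A finite group that properly contains this $A_4$ is either $W$ or isomorphic to $A_5$. In the second case it fixes only one point, which is an endpoint of $I$. Both endpoints occur.
\item No other four-group in $W$ has center $y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $V=\{\pm z,\pm1/z\}$, the axes have ends $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm i\}$. Since $v(1-i)=\frac12$ and $v(2)=1$, they lie in different branches at $y=(1,\frac12)$, and their points nearest to $y$ are $(0,0)$, $(1,1)$ and $(i,1)$. By \eqref{eq:tube}, $T_V$ is the intersection of the $1$-neighborhoods of the axes, which is the stated ball. The group $W$ fixes the center of this ball. It fixes nothing else, since $\rho(4)=\frac12$ and the $\frac12$-neighborhoods of the axes meet only in $y$.

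(2) An element of order three in $W$ fixes exactly a line through $y$, and permutes the three branches cyclically.

(3) The first assertion follows from Theorem \ref{thm:finite}. A supergroup $A_5$ fixes a nonempty subtree of $I$. If it fixed an interior point of $I$, then $V$ would fix a neighborhood of that point, and so would its normal closure $A_5$. This is impossible for an element of order three. Finally, an element of $W$ that inverts an element of order three exchanges the endpoints of $I$.

(4) Any other four-group in $W$ exchanges two of the three branches, so it does not fix a neighborhood of $y$.
\end{proof}

A similar argument places certain finite groups on the boundary of a fixed tube.

\begin{lem}\label{lem:boundary}
Let $P<G$ be finite and let $a\in P$ have order $p$. Suppose either that $p$ is odd and $P$ is polyhedral, or that $p=2$ and $P\cong D_n$ with $n\ge3$ odd. Put $J=P\cap N(L_a)$, so that $J=\gen a$ if $P$ is dihedral or $A_4$, and $J\cong D_p$ otherwise. Then $P$ fixes a unique point $u$, we have $d(u,L_a)=\rho(p)$, and $J$ is the stabilizer in $P$ of the branch at $u$ containing $L_a$.
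\end{lem}
\begin{proof}
Let $P'$ be the normal closure of $a$ in $P$. For odd $p$, the group $P'$ contains a four-group, so it fixes only one point. For $p=2$, every group $D_j$ with $j\ge3$ odd fixes only one point, since its rotation subgroup fixes just a line and its involutions reverse that line; here $P'=P$. In both cases $T_P=T_{P'}=\{u\}$.

If $d(u,L_a)<\rho(p)$, then all conjugates of $a$ in $P$ would fix a neighborhood of $u$, and so would $P'$. Hence $d(u,L_a)=\rho(p)$. The stabilizer of the branch contains $J$ and fixes a nondegenerate segment. But a subgroup properly containing $J$ fixes only $u$: it equals $P$ if $p$ is odd, and it is some $D_j$ with $j\ge3$ odd if $p=2$.
\end{proof}

\section{Construction of Discrete Groups}\label{sec:construction}
We use the following tree version of the Klein--Maskit combination theorem \cite[Chapter VII]{Mas}. It holds in every characteristic.

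\begin{lem}\label{lem:comb}
Let $M$ be a discrete group preserving a closed subtree $Z$, and let $y_1,\dots,y_s\notin Z$. Let $U_i$ be the branch at $y_i$ containing $Z$, and put $Y_i=T\setminus U_i$ and $J_i=M_{y_i}$. Let $P_i\ge J_i$ be finitely generated subgroups of $G$ such that:
\begin{enumerate}[label=\upshape(\alph*),leftmargin=*]
\item $mY_i\cap Y_j=\varnothing$ for all $m\in M$ and $i\ne j$;
\item $wU_i\subseteq Y_i$ for all $w\in P_i\setminus J_i$.
\end{enumerate}
Then $\gen{M,P_1,\dots,P_s}$ is discrete, and it is the amalgam of $M$ with the groups $P_i$ along the groups $J_i$. Each of its elements outside $M$ maps $Z$ into some $mY_i$ with $m\in M$.

Condition {\upshape(b)} holds if $P_i$ fixes a point of $Y_i$ and the stabilizer of $U_i$ in $P_i$ is $J_i$.
\end{lem}
\begin{proof}
If $m\in M\setminus J_i$, then $my_i$ and $y_i$ are distinct and equidistant from $Z$, so $mY_i\cap Y_i=\varnothing$. An element of the abstract amalgam outside $M$ can be written as $m_0w_1m_1\cdots w_nm_n$ with $n\ge1$, $m_j\in M$ and $w_j\in P_{i_j}\setminus J_{i_j}$, where $m_j\notin J_{i_j}$ whenever $i_j=i_{j+1}$. Apply this word to $Z$, one letter at a time. We have $m_nZ\subseteq U_{i_n}$. The letter $w_j$ maps $U_{i_j}$ into $Y_{i_j}$, and for $j>1$ the letter $m_{j-1}$ maps $Y_{i_j}$ into $U_{i_{j-1}}$. So the image of $Z$ lies in $m_0Y_{i_1}$, which is disjoint from $Z$. Hence the amalgam embeds in $G$, and the stabilizer of a point of $Z$ lies in $M$ and is finite.

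For the last assertion, note that two branches, neither of which contains the base point of the other, are equal or disjoint. If $P_i$ fixes $u\in Y_i$, then every point of $U_i$ is farther from $u$ than $y_i$ is. So $w^{\pm1}y_i\notin U_i$ for $w\in P_i$, and the branches $wU_i$ and $U_i$ are equal or disjoint.
\end{proof}

\begin{cor}\label{cor:free}
If $g,h\neq1$ have finite order and $T_{g^\flat}\cap T_{h^\flat}=\varnothing$, then $\gen{g,h}=\gen g*\gen h$ and this group is discrete. The same holds for $h=rt$ if $(g,r,t)$ is admissible and $T_{g^\flat}\cap T_t=\varnothing$.
\end{cor}
\begin{proof}
Take $(M,P_1)=(\gen g,\gen h)$ or $(D,\gen t)$, respectively. For each of these finite groups, the fixed subtrees of the nontrivial elements have as their union a closed invariant subtree. The two subtrees obtained from $M$ and $P_1$ are disjoint. Apply Lemma \ref{lem:comb} with $Z$ the first subtree and $y_1$ the midpoint of the segment joining them. In the second case we get $\tG=D*\gen t$, and the kernel of the sign is $\gen g*\gen{rt}$.
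\end{proof}

In the rest of this section $K$ has characteristic zero.

\begin{prop}\label{prop:tube}
In the setting of Lemma \ref{lem:boundary}, let $M\le N(L_a)$ be a discrete group containing $J$. If $J$ is cyclic, assume that no reversal in $M$ fixes $u$. Then $\gen{P,M}=P*_JM$, and this group is discrete.
\end{prop}
\begin{proof}
An element of $M^0$ that fixes $u$ is a rotation, and its order divides $p$ by \eqref{eq:tube}. Hence $M_u=J$. Apply Lemma \ref{lem:comb} with $Z=L_a$, $y_1=u$ and $P_1=P$.
\end{proof}

\begin{prop}\label{prop:ball}
Let $p=2$, let $M\le N(L)$ be discrete, and let $V_1,\dots,V_s$ be pairwise non-conjugate four-groups in $M$. For each $i$, let $P_i\ge J_i$ be one of the following.
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item $P_i=\gen{V_i,R_{2l}(L')}\cong D_{2l}$ and $J_i=V_i$, where $L'\ne L$ is an axis of $V_i$, and either $l$ is odd or $4\nmid\nu(M)$.
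\item $P_i>V_i$ is isomorphic to $A_4$ or $A_5$ and $J_i=V_i$, where $4\nmid\nu(M)$.
\item $P_i=W(V_i)$, or $P_i=\gen{W(V_i),Q}$ with $V_i<Q\cong A_5$, where $4\mid\nu(M)$; here $J_i=\gen{V_i,R_4(L)}\cong D_4$.
\end{enumerate}
Then $\gen{M,P_1,\dots,P_s}$ is discrete and is the amalgam of $M$ with the $P_i$ along the $J_i$. In {\upshape(iii)} we have $\gen{W(V_i),Q}\cong S_4*_{A_4}A_5$.

The conclusion also holds if $s=2$, $V_1=V_2$, $4\nmid\nu(M)$, and $P_1,P_2$ are as in {\upshape(i)} with odd values of $l$ and different axes $L'$.
\end{prop}
\begin{proof}
The line $L$ is an axis of every $V_i$, so the center $c_i$ of $V_i$ is at distance $\frac12$ from $L$. By \eqref{eq:tube}, $M_{c_i}$ equals $V_i$ if $4\nmid\nu(M)$, and $\gen{V_i,R_4(L)}$ otherwise. If $mc_j=c_i$ with $m\in M$, then $mV_jm^{-1}\le M_{c_i}\le W(V_i)$, and Lemma \ref{lem:ball}(4) gives $mV_jm^{-1}=V_i$. So the centers lie in different $M$-orbits.

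We apply Lemma \ref{lem:comb} with $Z=L$. In case (i) with $l$ odd, let $y_i$ be the point of $L'$ nearest to $L$. In all other cases let $y_i=c_i$. Every path from $Y_i$ to $L$ passes through $c_i$. Since the centers are equidistant from $L$ and lie in different orbits, condition (a) holds. We have $M_{y_i}=J_i$ in all cases; when $y_i\in L'$, this is because $d(y_i,L)=1$. It remains to check (b).

(i) The group $P_i$ fixes the point of $L'$ nearest to $L$, which lies in $Y_i$. If $l$ is odd, a rotation about $L'$ that preserves $U_i$ fixes a point off $L'$, so its order is a power of two. If $l$ is even, such a rotation fixes $c_i$, so its order divides four; the order is not four, since it would then move $L$ to another branch at $c_i$. In both cases the stabilizer of $U_i$ in $P_i$ is $V_i$.

(ii) By Lemma \ref{lem:ball}, $P_i$ fixes a point of $I\subset Y_i$, and the stabilizer of $c_i$ in $P_i$ is $A_4$. So the stabilizer of $U_i$ is $V_i$.

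(iii) The group $W=W(V_i)$ fixes $c_i$, and the stabilizer of $U_i$ in $W$ is $J_i$. Now let $u$ be the endpoint of $I$ fixed by $Q$. Both $W_u$ and the stabilizer in $Q$ of the branch at $u$ containing $c_i$ are proper subgroups containing $A_4$, hence equal to $A_4$. Lemma \ref{lem:comb}, applied to the group $W$, the subtree $\{c_i\}$ and the point $u$, gives $\gen{W,Q}=W*_{A_4}Q$. It also shows that for $w\in\gen{W,Q}\setminus W$, the points $w^{\pm1}c_i$ lie in branches at $c_i$ that meet $I$. These points are different from $c_i$ and are not in $U_i$, so $wU_i\cap U_i=\varnothing$.

For the last assertion, $y_1$ and $y_2$ are distinct points at distance $1$ from $L$. An element of $M$ taking one to the other would fix $c_1$, so it would lie in $V_1$ and fix both. Thus (a) holds, and (b) has already been checked.
\end{proof}

\section{Proof of the Classification Results}\label{sec:proof}
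\subsection{Two Elliptic Generators}
\begin{prop}\label{prop:II}
Let $K$ have characteristic zero. Let $(g,h)$ be an irreducible pair of elements of finite order, and put $a=g^\flat$ and $b=h^\flat$. If $P=\gen{a,b}$ is finite, then $\Gamma=\gen{g,h}$ is discrete, and it is finite or appears in Theorem \ref{thm:A}.
\end{prop}
\begin{proof}
If $p$ divides neither order, then $\Gamma=P$. So assume that $a$ has order $p$, and put $L=L_a$. By irreducibility, $P$ is not cyclic. If $p$ is odd and $P$ is dihedral, then $b$ is a reversal of $L$; hence $b=h$ and $\Gamma$ is finite dihedral. By Theorem \ref{thm:finite}, the following cases remain.

\textbf{Case (1): $p$ is odd and $P$ is polyhedral, or $p=2$ and $P\cong D_n$ with $n\ge3$ odd.} Either $h=b\in P$, or $b$ has order $p$. In the latter case $\gen b$ and $\gen a$ are conjugate in $P$ by Sylow's theorem, so $h$ is $P$-conjugate to a rotation about $L$. Thus $\Gamma=\gen{P,R_{pm}(L)}$ for some $m$. Proposition \ref{prop:tube}, with $M=\gen{J,R_{pm}(L)}$, shows that $\Gamma$ is discrete and is one of
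\[
D_n*_{C_2}C_{2m},\qquad A_4*_{C_3}C_{3m},\qquad S_4*_{D_3}D_{3m},\qquad A_5*_{D_3}D_{3m},\qquad A_5*_{D_5}D_{5m}.
\]

From now on $p=2$, and all assertions about amalgams and discreteness come from Proposition \ref{prop:ball}. If $h$ has even order, then $P$ is dihedral. If $h$ has odd order, then $P$ is polyhedral or falls under Case (1).

\textbf{Case (2): $P\cong A_4$ or $A_5$.} Let $V<P$ be the four-group containing $a$, and put $M=\gen{V,g}\cong D_{2l}$, where $2l=\ord(g)$. If $l$ is odd, then $\Gamma=P*_VM$, which is in (2c). If $l$ is even, then $\Gamma$ contains $\gen{A_4,R_4(L)}=W(V)$. So $\Gamma$ is $S_4*_{D_4}D_{2l}=\Sigma_{l/2}(S_4,D_2)$ or $A_5*_{A_4}S_4*_{D_4}D_{2l}$, respectively.

\textbf{Case (3): $P\cong D_{2n}$ with $n$ odd.} Put $c=(ab)^n$ and $V=\gen{a,c}$. Since $b$ is conjugate to $ac$ in $P$, the group $\Gamma$ is generated by three rotation groups about the three axes of $V$, of even orders $\ord(g)$, $\ord(h)$ and $2n$.

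If none of these orders is divisible by four, the last assertion of Proposition \ref{prop:ball} gives $\Gamma\cong\Delta(\ord(g)/2,\ord(h)/2,n)$. Suppose that exactly one of them, say $4m$, is divisible by four. The corresponding rotation group exchanges the other two axes. Hence $\Gamma\cong\Sigma_m(D_{2l},D_2)$, where $2l$ is the least common multiple of the other two orders. If at least two are divisible by four, then $W(V)\le\Gamma$, and $\Gamma\cong\Sigma_m(S_4,D_2)$, where $4m$ is the least common multiple of all three.

\textbf{Case (4): $P\cong D_{4n}$.} Put $c=(ab)^{2n}$, $V_1=\gen{a,c}$ and $V_2=\gen{b,c}$. Write $g_1=g$, $g_2=h$ and $\ord(g_i)=2l_i$. If $l_i$ is odd, let $P_i=\gen{V_i,g_i}\cong D_{2l_i}$. If $l_i$ is even, let $P_i=W(V_i)$. The latter group lies in $\Gamma$, because $R_4(L_c)\le P$, and it conjugates $g_i$ to a rotation about $L_c$.

Let $4m$ be the least common multiple of $4n$ and those $2l_i$ that are divisible by four, and put $M=\gen{a,R_{4m}(L_c)}\cong D_{4m}$. Then $\Gamma=\gen{M,P_1,P_2}$. The groups $V_1$ and $V_2$ are conjugate in $M$ if and only if $ab$ is a square in $R_{4m}(L_c)$, that is, if and only if $m/n$ is even. If $m/n$ is odd, we get $\Gamma\cong\Sigma_m(P_1,P_2)$. If $m/n$ is even, then some $l_i$ is even, say $l_1$. In that case the axis of $h$ is a translate of $L_c$ under $\gen{M,P_1}$. So $\Gamma=\gen{P_1,R_{4j}(L_c)}\cong\Sigma_j(S_4,D_2)$, where $4j=\operatorname{lcm}(4m,2l_2)$.

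\textbf{Case (5): $P\cong S_4$.} Here $h$ is a $3$-cycle, so $a$ is a transposition, say $(12)$. The element $h'=(1234)$ satisfies $\gen{a,h'}=P$ and $\gen{a,h'^2}\cong D_4$. Thus $\Gamma=\gen{g,h'}$ is covered by Case (4).
\end{proof}

\subsection{An Elliptic and a Hyperbolic Generator}
\begin{prop}\label{prop:III}
Let $K$ have characteristic zero, and let $(g,r,t)$ be an admissible triple for which $F$ and $E$ are finite. Then $\Gamma$ is discrete and appears in Theorem \ref{thm:A}.
\end{prop}
\begin{proof}
Put $a=g^\flat$ and $L=L_g$. Since $F$ does not preserve $L$, either $a$ is an involution and $F\cong D_n$ with $n\ge3$, or $a$ has order $3$, $4$ or $5$ and $F$ is polyhedral. Also $x\notin T_F$, because $t$ does not fix $x$.

\textbf{Case (1): $p\nmid\ord(g)$.} Here $a=g$ and $T_F\subset L$. The group $F_x$ is a proper subgroup of $F$ containing $g$. It fixes the segment of $L$ from $x$ to $T_F$, so it contains no reversal of $L$.

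\textit{Case (1.a): $F_x=\gen g$.} Apply Lemma \ref{lem:comb} with $M=F$, $Z=T_F$, $y_1=x$ and $P_1=D$. The branch $U_1$ contains one half of $L$, so its stabilizer in $D$ is $\gen g$. Therefore $\tG=F*_{\gen g}D$ is discrete. If $F$ is the normal closure of $g$, there is no sign, and $\Gamma=\tG$ is in (0b).

Otherwise $F\cong D_{2n}$ with $n\ge2$, or $F\cong S_4$ and $\ord(g)=3$. In both cases a sign exists, and \eqref{eq:HNN} applies. In the first case it gives $\Theta_n$. In the second, $tg^{-1}t$ is conjugate to $g$ in $A_4$, so $\Gamma\cong A_4*_{C_3}\hC_3$.

\textit{Case (1.b): $F_x\ne\gen g$ and $F$ is polyhedral.} A group strictly between $\gen g$ and $F$ is either $A_4$ or a dihedral group containing a reversal of $L$. So $F_x\cong A_4$, and $p=2$ because its four-group fixes a segment. Both $F$ and $E$ properly contain $F_x$, and they have no common fixed point. By Lemma \ref{lem:ball}(3), each fixes a single point, and they are $S_4$ and $A_5$ in some order or are both $A_5$. The stabilizer in $E$ of the branch at $x$ containing $T_F$ is a proper subgroup containing $F_x$, so it equals $F_x$. Lemma \ref{lem:comb} now shows that $\tG=F*_{A_4}E$ is discrete. One of $r,t$ lies in a copy of $A_5$, so there is no sign. Thus $\Gamma=\tG$ is in (2d).

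\textit{Case (1.c): $F_x\ne\gen g$ and $F$ is dihedral.} Here $p$ is odd. Let $L'$ be the axis of $gt$. Since $g$ reverses $L'$ and $T_g=L$, the lines $L$ and $L'$ meet in a single point $u'$, which is fixed by $F$. So $x\notin L'$. The group $F_x$ contains a nontrivial rotation about $L'$, and by \eqref{eq:tube} it contains one of order $p$, say $a'$.

If $E$ preserved $L'$, it would fix the projection $u'$ of $x$ to $L'$, contradicting $T_r\cap T_t=\varnothing$. So $E$ is polyhedral. It contains $\gen{a',g}\cong D_p$, so it is $S_4$ with $p=3$, or $A_5$ with $p\in\{3,5\}$. Proposition \ref{prop:tube}, applied to $P=E$, the element $a'$ and $M=F$, shows that $\tG=E*_{D_p}F$ is discrete. The normal closure of $g$ in $E$ is $E$, since $g$ is a transposition when $E\cong S_4$. Hence there is no sign, and $\Gamma=\tG$ is in (3b) or (5).

\medskip
In the remaining cases $\ord(g)=pm$. We make the following observation. If $c\in F$ is a reversal of $L$, then $M=\gen{D,c}$ is discrete. Indeed, if $c$ fixes $x$, then $M\le E$ is finite. Otherwise $rc$ translates $L$, so $M^0=\gen g\times\gen{rc}$ and $M=\gen{g,c}*_{\gen g}D\cong\hD_{pm}$.

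\textbf{Case (2): $p$ is odd, or $p=2$ and $F\cong D_n$ with $n$ odd.} The pair $(F,a)$ satisfies the hypotheses of Lemma \ref{lem:boundary}. Put $M=\gen{D,J}$. If $J$ is cyclic, then $M=D$, and by admissibility no reversal in $M$ fixes $u\in T_t$. If $J$ is dihedral, then $M$ is discrete by the observation. By Proposition \ref{prop:tube}, $\tG=F*_JM$ is discrete.

Unless $F\cong S_4$, the group $F$ is the normal closure of $a$, so there is no sign. Then $\Gamma=\tG$ is $D_n*_{C_2}D_{2m}$, $A_4*_{C_3}D_{3m}$, or $A_5*_{D_p}M$, and the last of these is in (3b) or (5). If $F\cong S_4$, then $p=3$ and $t$ is a transposition. The parity character of $F$ agrees on $J$ with the character of $M$ whose kernel is $M^0$. Together they define a sign, and $\Gamma=A_4*_{C_3}M^0$ is in (3a).

\textbf{Case (3): $p=2$ and $F\cong D_{2n}$ with $n\ge2$.} Put $c=(at)^n$ and $V=\gen{a,c}$, so that $F=\gen{V,R_{2n}(L_c)}$. The group $M=\gen{D,c}$ is discrete, and $\tG=\gen{M,F}$. Write $\nu(M)=2l$; if $M$ is infinite, then $l=m$. Any sign satisfies $\eps(a)=1$ and $\eps(c)=(-1)^n$.

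\textit{Case (3.a): $n$ is odd.} By Proposition \ref{prop:ball}(i), $\tG=M*_VF$ is discrete. The character of $M$ with kernel $M^0$ and the character of $F$ with kernel $\gen{a,tat}\cong D_n$ agree on $V$, and they define a sign. So $\Gamma=D_n*_{C_2}M^0$ is in (2a).

\textit{Case (3.b): $n$ is even and $l$ is odd.} Again $\tG=M*_VF$ is discrete. Suppose that $M$ is finite. Then $(rc)^l\in\gen a$, whereas a sign would take the value $-1$ on this element. So there is no sign, and $\Gamma=\tG\cong\Sigma_{n/2}(D_{2l},D_2)$.

Suppose that $M$ is infinite. Then $\tG=H*_{\gen g}D$, where $H=F*_V\gen{g,c}$. A sign exists and is trivial on $\gen{g,c}$, and
\[
H\cap\ker\eps=\gen{g,c}*_V\gen{a,tat}*_{tVt}\gen{tgt,c}\cong D_{2m}*_{D_2}D_n*_{D_2}D_{2m}.
\]
Since $c=(a\cdot tat)^{n/2}$, formula \eqref{eq:HNN} gives the presentation of $\Theta_{n,m}$.

\textit{Case (3.c): $n$ and $l$ are even.} Now $\tG$ contains $R_4(L)$ and $R_4(L_c)$, hence $W=W(V)$, and $W$ conjugates $R_{2n}(L_c)$ to $R_{2n}(L)$. Put $M'=\gen{M,R_{2n}(L)}$. This is a discrete group with $\nu(M')=\operatorname{lcm}(2l,2n)$, which we write as $4j$. By Proposition \ref{prop:ball}(iii), $\tG=M'*_{D_4}W$ is discrete. If there is no sign, then $\Gamma$ is $\Sigma_j(S_4,D_2)$ or $\hS_j(S_4,D_2)$.

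Suppose that a sign $\eps$ exists, and let $\sigma$ generate $R_{4j}(L)$. Then $\eps$ is trivial on $V$. Also $\eps(\sigma)=-1$, because $at$ is conjugate to a power of $\sigma$. If $j$ is odd, then $\eps$ is nontrivial on $R_4(L)$. So $R_4(L)\not\le\gen g$, which forces $M$ to be finite, and $\Gamma=A_4*_VD_{2j}$ is in (2c).

If $j$ is even, then $\eps$ is trivial on $D_4=\gen{V,R_4(L)}$, hence on $W$. So $\Gamma$ is the amalgam of $M'\cap\ker\eps$, which is $D_{2j}$ or $\hD_{2j}$, with $W$ and $\sigma W\sigma^{-1}$. The four-groups $V$ and $\sigma V\sigma^{-1}=\gen{a,\sigma^2c}$ are not conjugate in $\gen{\sigma^2,c}\cong D_{2j}$. Therefore $\Gamma$ is $\Sigma_{j/2}(S_4,S_4)$ or $\hS_{j/2}(S_4,S_4)$.
\end{proof}

\subsection{Fields of Positive Characteristic}
In this subsection $K$ has characteristic $p$, so $g^\flat=g$ for every element of finite order.

\begin{lem}\label{lem:borel}
Let $Q$ be a finite group fixing $y\in T$. If $Q$ fixes another point of $T$, then it fixes a point of $\PP(k)$. If a unipotent element $w\in Q$ fixes a neighborhood of $y$, then $Q$ fixes the fixed point of $w$ in $\PP(k)$.
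\end{lem}
\begin{proof}
In the first case $Q$ lies in an Iwahori subgroup of some $\pgl_2(K')$. So it has a normal Sylow $p$-subgroup with cyclic quotient. Either $Q$ is cyclic, or this Sylow subgroup is nontrivial and has a unique fixed point in $\PP(k)$; in both cases $Q$ fixes a point of $\PP(k)$. For the second assertion, apply the first to the normal closure of $w$ in $Q$.
\end{proof}

\begin{prop}\label{prop:semisimple}
Let $(g,r,t)$ be admissible, with $g$ a rotation and with $F$ and $E$ finite. Then $\Gamma$ is discrete and appears in Theorem \ref{thm:B}.
\end{prop}
\begin{proof}
Let $C$ be the group of rotations about $L=L_g$ in $F$. In both cases below we show that $F_x=C$. As in Case (1.a) of Proposition \ref{prop:III}, it then follows that $\tG=F*_C\gen{C,r}$ is discrete.

\textbf{Case (1): $F$ fixes a point of $\PP(k)$.} After conjugation, $g=\alpha z$ and $t=1-z$. Put $n=\ord(\alpha)$ and $\F_q=\F_p(\alpha)$. The translations in $F$ form a nonzero $\F_p[\alpha]$-submodule of $\F_q$, so $F=\F_q\rtimes C$ with $C=\gen{\alpha,-1}$. Since $t$ moves $x$, we have $x=(0,s)$ with $s>0$, and hence $F_x=C$. If $-1\in\gen\alpha$, then $F$ is the normal closure of $g$ and $\Gamma=\tG$. Otherwise there is a sign, and its kernel meets $C$ in $\gen\alpha$. In both cases $\Gamma\cong(\F_q\rtimes C_n)*_{C_n}D_n$.

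\textbf{Case (2): $F$ fixes no point of $\PP(k)$.} By Lemma \ref{lem:borel}, $F$ fixes a unique point $u\in L$, and $F_x$ fixes a point $\xi\in\PP(k)$, which must be an end of $L$. Suppose that $F_x$ contains a unipotent element. Its horoball is based at $\xi$ and contains both $u$ and $x$, so one of these two points lies in its interior. By Lemma \ref{lem:borel}, either $F$ or $E$ fixes $\xi$. Both are impossible, the second because $r\in E$. Thus $F_x$ has no unipotent elements, so it is cyclic and equals $C$.

Let $\eta$ be the end of $L$ that lies beyond $x$ as seen from $u$. Its stabilizer in $F$ fixes $x$, and so also equals $C$. We now use Theorem \ref{thm:finite}. If $p\nmid|F|$, the computation of Case (1.a) of Proposition \ref{prop:III} gives a group in (i). If $p=2$, then $g$ has odd order and $F$ does not preserve $L$, so $F$ is not dihedral. If $p=3$ and $F\cong A_5$, then $\ord(g)=5$ and $\Gamma=\tG\cong A_5*_{C_5}D_5$.

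Otherwise we may assume that $F$ is $\pgl_2(\F_q)$, or $\psl_2(\F_q)$ with $q$ odd. The stabilizer of $\eta$ has no unipotent elements, so $\eta\notin\PP(\F_q)$. Hence $C$ is a non-split torus, of order $q+1$ or $(q+1)/2$, respectively. Since $F$ is not dihedral, we have $q\ge3$ and $\ord(g)\ge3$; in particular $q\ge5$ if $q$ is odd and $g\in\psl_2(\F_q)$. If there is no sign, then $\Gamma=\tG$ is in (iii). If there is one, then $q$ is odd and its kernel on $F=\pgl_2(\F_q)$ is $\psl_2(\F_q)$, which does not contain $C$. So $\Gamma=\psl_2(\F_q)*_{C_{(q+1)/2}}D_{(q+1)/2}$ is again in (iii).
\end{proof}

For unipotent $g$ we need a second theorem of Dickson \cite[Theorem 2.8.4]{Gor}: if $p$ is odd, $\mu\ne0$ and $\F_q=\F_p(\mu)$, then $z+1$ and $z/(1+\mu z)$ generate $\psl_2(\F_q)$, unless $q=9$ and they generate a group isomorphic to $A_5$.

\begin{prop}\label{prop:unipotent}
Let $(g,r,t)$ be admissible, with $g$ unipotent and $F$ finite. Then $\Gamma$ is discrete and appears in Theorem \ref{thm:B}.
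\end{prop}
\begin{proof}
After conjugation,
\begin{equation}\label{eq:unipotent}
g=z+1,\qquad r=c-z,\qquad t=\lambda/z.
\end{equation}
The element $gt$ has finite order and satisfies $\tr^2/\det=-1/\lambda$, so $\F_p(\lambda)$ is a finite field $\F_q$. Thus $F\le\pgl_2(\F_q)$ fixes $o=(0,0)$. Since $r$ moves $o$, we have $v(c)<0$.

Let $H$ be a group with $F\le H\le\tG\cap\pgl_2(\F_q)$, let $B$ be the stabilizer of $\infty$ in $H$, and put $M=\gen{B,r}$. The elements of $M$ have the form $\gamma z+\beta+\beta'c$ with $\gamma,\beta,\beta'\in\F_q$, and such an element fixes $o$ exactly when $\beta'=0$. So $M$ is finite and fixes $(0,v(c))$. The stabilizer in $H$ of the branch at $o$ containing this point is $B$. Hence, \emph{if $M_o=B$}, Lemma \ref{lem:comb} shows that $\tG=H*_BM$ is discrete. In each case below, the equality $M_o=B$ is clear from the description of $M$.

\textbf{Case (1): $p=2$.} The group $F$ is dihedral and fixes no point of $\PP(k)$, so $F\cong D_n$ with $n\ge3$ odd. Take $H=F$. Then $B=\gen g$ and $M=\gen{z+1,z+c}$. As $t$ is conjugate to $g$, we get $\Gamma=\tG\cong D_n*_{C_2}D_2$.

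\textbf{Case (2): $p=3$ and $\lambda=-1$.} Take $H=F=\psl_2(\F_3)\cong A_4$. Then $B=\gen g$ and $M=D\cong D_3$. There is no sign, and $\Gamma=\tG\cong A_4*_{C_3}D_3$.

\textbf{Case (3): $p=3$ and $\lambda^2=-1$.} The ratio $\zeta$ of the eigenvalues of $gt$ satisfies $\zeta+\zeta^{-1}=\lambda+1$, which is a root of $X^2+X-1$. So $gt$ has order five and $F\cong A_5$. Take $H=F$. Then $B=\gen{g,\beta-z}\cong D_3$ for some $\beta\in\F_9$, and the translations in $M$ are those by $\F_3+\F_3(c-\beta)$. There is no sign, and $\Gamma=\tG\cong A_5*_{D_3}((\F_3\oplus\F_3)\rtimes\{\pm1\})$.

\textbf{Case (4): all other values of $\lambda$, with $p$ odd.} The subgroup generated by $g$ and $tgt=z/(1+z/\lambda)$ has index at most two in $F$. If $q=9$, then $-\lambda$ is a non-square, so $F$ is not perfect; also $|F|\ne120$ by Theorem \ref{thm:finite}. So the exception in Dickson's theorem does not arise. Hence $F$ is $\psl_2(\F_q)$ if $-\lambda$ is a square in $\F_q$, and $\pgl_2(\F_q)$ otherwise.

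The stabilizer of $\infty$ in $F$ is $\F_q\rtimes C_0$, where $C_0\ne1$ and $C_0$ spans $\F_q$ additively. For $\gamma\in C_0$, the commutator of $\gamma z$ and $r$ is the translation by $(\gamma-1)c$. So $\gen{\F_q\rtimes C_0,r}$ contains all translations by $\F_qc$, and also the map $-z$. Take $H=\gen{F,-z}$ and write $B=\F_q\rtimes C$. Then $M=(\F_q\oplus\F_qc)\rtimes C$.

A sign is trivial on translations, so it takes the value $-1$ on both $t$ and $-z$. This requires both $-\lambda$ and $-1$ to be non-squares. Conversely, if they are, then the quadratic character of the determinant on $H$ and that of the multiplier $\gamma$ on $M$ define a sign. Therefore $\Gamma$ is the group in (iv) whose first factor is given by the following table:
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 & q\equiv1\pmod 4 & q\equiv3\pmod 4\\ \hline
-\lambda\text{ a square} & \psl_2(\F_q) & \pgl_2(\F_q)\\
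-\lambda\text{ a non-square} & \pgl_2(\F_q) & \psl_2(\F_q)
\end{array}
\end{equation}
The first row does not occur for $q=3$ or $q=9$, since these values of $\lambda$ belong to Cases (2) and (3).
\end{proof}

\subsection{Proofs of the Main Theorems}
\begin{proof}[Proof of Theorem \ref{thm:C} and Corollary \ref{cor:roots}]
In a discrete group, every subgroup fixing a point is finite. Applied to $\gen{g,h}$ and $\tG$, this gives the necessity of the conditions. Sufficiency follows from Lemma \ref{lem:reduce}, Corollary \ref{cor:free}, and Propositions \ref{prop:II}, \ref{prop:III}, \ref{prop:semisimple} and \ref{prop:unipotent}. For type (II) in characteristic $p$, we also use that $\gen{g^\flat,h^\flat}=\gen{g,h}$.

The corollary is trivial in characteristic $p$ or if one of the elements is the identity, and for irreducible pairs it follows from the theorem. Suppose that the pair is reducible, that $K$ has characteristic zero, and that $\gen{g^\flat,h^\flat}$ is discrete. This group contains no nontrivial translation, so it is abelian. Then $g$ and $h$ have the same axis and generate a finite group.
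\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By Lemmas \ref{lem:reducible} and \ref{lem:reduce}, we may assume that the generating pair is irreducible and reduced. If the group is discrete, then the pair satisfies the conditions of Theorem \ref{thm:C}, and the results just cited show that the group is finite or appears in the lists. It remains to realize each listed group.

The groups $\hC_m$ are realized by diagonal matrices. The free products are realized by Lemma \ref{lem:reduce} and Corollary \ref{cor:free}, by placing the relevant axes or fixed subtrees far apart.

\textbf{Characteristic zero.} In Proposition \ref{prop:II}, an element $a$ of order $p$ equals $g^\flat$ for a rotation $g$ of any prescribed order divisible by $p$, and likewise for $b$. Each group $P$ in Cases (1) and (2) is generated by an element of order $p$ and an element of order prime to $p$. So all groups obtained in these cases occur, for all parameter values. Case (3) realizes every $\Delta(l,m,n)$. Case (4), with $n=m$ and each $l_i$ odd or equal to $2$, realizes every $\Sigma_m(P_1,P_2)$.

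Next we use Proposition \ref{prop:III} with $r$ distant, so that $\gen{D,c}$ is infinite for every reversal $c\in F$. The groups $A_4$, $S_4$ and $A_5$ are generated by an involution together with an element of any order at least three that occurs in them. Thus Case (2) realizes the remaining groups in (3a), (3b) and (5), as well as $D_n*_{C_2}D_{2m}$. Cases (3.a) and (3.b) realize $D_n*_{C_2}\hC_{2m}$ and $\Theta_{n,m}$.

In Case (3.c), first take $\ord(g)=4j$ and $n=2$. Then $\sigma\in\gen g$, so there is no sign, and $\Gamma\cong\hS_j(S_4,D_2)$. Next take $\ord(g)=4$ and $n=2j$ with $j$ even. The character of $M'\cong\hD_{4j}$ given by $\sigma\mapsto-1$, $c\mapsto1$, $r\mapsto-1$ extends trivially over $W$. The extension is a sign, since $at$ is conjugate to a generator of $\gen\sigma$. So $\Gamma\cong\hS_{j/2}(S_4,S_4)$.

Case (1.a) realizes the groups in (0b) and (0c) for which $\ord(g)$ is prime to $p$. The others have already been obtained, since
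\[
A_5*_{C_p}D_p\cong A_5*_{D_p}\hD_p,\qquad S_4*_{C_4}D_4\cong\hS_1(S_4,D_2),
\]
the two groups built from $A_4$ lie in (3a), and $\Theta_n$ is $D_n*_{C_2}\hC_2$ for odd $n$ and $\Theta_{n,1}$ for even $n$.

Finally let $p=2$. By Lemma \ref{lem:ball}(3), there are copies $Q,Q'$ of $A_5$ that contain the same $A_4$ and fix opposite endpoints of $I$. Choose $g\in A_4$ of order three, an involution $t$ with $\gen{g,t}=Q$, and an involution $r\in Q'$ inverting $g$. The subtrees $T_t$ and $T_{g^ir}$ meet $L_g$ only in the two respective endpoints, so the triple is admissible. Here $E=Q'$, and Case (1.b) gives $\Gamma\cong A_5*_{A_4}A_5$.

\textbf{Characteristic $p$.} The triple \eqref{eq:unipotent} is admissible whenever $\lambda\ne0$ is algebraic over $\F_p$ and $v(c)<0$. Indeed, $T_{g^ir}$ lies in the branch at $o$ containing $\infty$, and $t$ moves this branch. So Cases (1)--(3) of Proposition \ref{prop:unipotent} all occur. For odd $q$, a generator of $\F_q^\times$ and its square each generate the field $\F_q$. Taking these as $-\lambda$ in \eqref{eq:table} realizes every group in (iv).

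The remaining groups come from Proposition \ref{prop:semisimple} with $r$ distant. In each of these examples, the stabilizer of the end $\xi$ of Lemma \ref{lem:distant} consists of rotations, so $E$ is finite. For (ii), take $g=\alpha z$ and $t=1-z$. For (i) and for $A_5*_{C_5}D_5$, generate the dihedral or polyhedral group as in characteristic zero.

For (iii), let $H$ be $\pgl_2(\F_q)$ or $\psl_2(\F_q)$, and let $g$ generate its non-split torus $C$. We need an involution $t$ with $\gen{g,t}=H$. Suppose that $|C|\ge6$. Polyhedral groups, proper subgroups of the form $\psl_2(\F_{q_0})$ or $\pgl_2(\F_{q_0})$, and stabilizers of points of $\PP(\F_q)$ cannot contain $C$. So by Theorem \ref{thm:finite}, every proper subgroup containing $C$ normalizes it. The involutions of $H$ generate a subgroup containing $\psl_2(\F_q)$, so one of them does not normalize $C$, and we take it as $t$. If $|C|\le5$, then $(H,|C|)$ is $(S_4,4)$, $(A_5,5)$, $(A_5,3)$, $(\psl_2(\F_7),4)$ or $(A_6,5)$. The first three were treated above. For the fourth, take $g=-1/(z+3)$ and $t=-1/z$. For the fifth, take $g=(12345)$ and $t=(13)(56)$.
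\end{proof}

\begin{exm}
Consider the lattices of minimal covolume in $\slg_2(K)$ constructed in \cite[Section 5]{Du2} for
\[
K=\Q_2(\sqrt{-3}),\quad \Q_2(\sqrt3),\quad \Q_2(\sqrt2),\quad \Q_2\Bigl(\sqrt{2+\sqrt2}\Bigr),\quad \Q_2(\sqrt2,\sqrt3).
\]
Their images in $\psl_2(K)$ are, respectively,
\[
A_5*_{A_4}A_5,\quad A_4*_{D_2}D_6,\quad \Sigma_1(S_4,S_4),\quad \Sigma_2(S_4,S_4),\quad \Sigma_3(S_4,S_4).
\]
By Theorem \ref{thm:A}, each of these images is generated by two elements.
\end{exm}

\begin{thebibliography}{99}
\bibitem{Con} M.~J. Conder, \emph{Discrete and free two-generated subgroups of $\mathrm{SL}_2$ over non-archimedean local fields}, J. Algebra \textbf{553} (2020), 248--267.
\bibitem{CS} M.~J. Conder and J. Schillewaert, \emph{Discrete two-generator subgroups of $\mathrm{PSL}_2$ over non-archimedean local fields}, arXiv:2208.12404.
\bibitem{CKK} G. Cornelissen, F. Kato and A. Kontogeorgis, \emph{Discontinuous groups in positive characteristic and automorphisms of Mumford curves}, Math. Ann. \textbf{320} (2001), 55--85.
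\bibitem{Du1} Y. Du, \emph{Two-generator discrete and faithful subgroups of tree automorphisms}, arXiv:2606.06824.
\bibitem{Du2} Y. Du, \emph{Quaternion fixed balls and lattices of minimal covolume in $\mathrm{SL}_2$ over dyadic local fields}, arXiv:2611.28453.
\bibitem{Fab} X. Faber, \emph{Finite $p$-irregular subgroups of $\mathrm{PGL}_2(k)$}, arXiv:1112.1999.
\bibitem{Gil} J. Gilman, \emph{Two-generator discrete subgroups of $\mathrm{PSL}(2,\mathbb{R})$}, Mem. Amer. Math. Soc. \textbf{117} (1995), no.~561.
\bibitem{Gor} D. Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York, 1980.
\bibitem{Her} F. Herrlich, \emph{Endlich erzeugbare $p$-adische diskontinuierliche Gruppen}, Arch. Math. \textbf{35} (1980), 505--515.
\bibitem{Jor} T. J\o rgensen, \emph{On discrete groups of M\"obius transformations}, Amer. J. Math. \textbf{98} (1976), 739--749.
\bibitem{KW} I. Kapovich and R. Weidmann, \emph{Two-generated groups acting on trees}, Arch. Math. \textbf{73} (1999), 172--181.
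\bibitem{Kat1} F. Kato, \emph{$p$-adic Schwarzian triangle groups of Mumford type}, arXiv:math/9908174.
\bibitem{Kat2} F. Kato, \emph{Non-archimedean orbifolds covered by Mumford curves}, J. Algebraic Geom. \textbf{14} (2005), 1--34.
\bibitem{Kna} A.~W. Knapp, \emph{Doubly generated Fuchsian groups}, Michigan Math. J. \textbf{15} (1968), 289--304.
\bibitem{LW} A. Lubotzky and T. Weigel, \emph{Lattices of minimal covolume in $\mathrm{SL}_2$ over local fields}, Proc. London Math. Soc. \textbf{78} (1999), 283--333.
\bibitem{Mas} B. Maskit, \emph{Kleinian Groups}, Springer, Berlin, 1988.
\bibitem{RS} C. Radin and L. Sadun, \emph{On $2$-generator subgroups of $\mathrm{SO}(3)$}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4469--4480.
\bibitem{Ros} G. Rosenberger, \emph{All generating pairs of all two-generator Fuchsian groups}, Arch. Math. \textbf{46} (1986), 198--204.
\bibitem{Ser1} J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.
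\bibitem{Ser2} J.-P. Serre, \emph{Le groupe quaquaversal, vu comme groupe $S$-arithm\'etique}, in: Quadratic Forms and Linear Algebraic Groups, Oberwolfach Reports \textbf{6} (2009).
\bibitem{VP} H.~H. Voskuil and M. van der Put, \emph{Mumford curves and Mumford groups in positive characteristic}, arXiv:1707.03644.
\end{thebibliography}
\end{document}
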